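# Disjoint frequent hypercyclicity of pseudo-shifts: a general characterization, a ratio test, and a non-Borel obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Menet and Puig characterized disjoint frequent hypercyclicity of unilateral pseudo-shifts on $\ell^p$ and $c_0$ by the existence of an infinite sequence of mutually compatible sets of integers. We extend their characterization to arbitrary pseudo-shifts on every Banach sequence space with an unconditional basis. For pseudo-shifts with a common inducing map on $\ell^p$, in particular for unilateral and bilateral weighted shifts, we eliminate the auxiliary sets and obtain an explicit test on the weights. In general such an elimination is impossible: the property is complete analytic, both for pairs of pseudo-shifts on $\ell^p$ and for a single weighted shift on $c_0$. We also answer the question of Martin, Menet and Puig on disjoint reiterative hypercyclicity.

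## 1. Introduction

### 1.1. Setting

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Let $\mathcal A$ be a nonempty family of infinite subsets of $\mathbb N$ that is closed under supersets. Operators $T_1,\dots,T_N$ on a Banach space $X$ are *disjoint $\mathcal A$-hypercyclic* if some $x\in X$ satisfies
$$\{n:(T_1^nx,\dots,T_N^nx)\in U\}\in\mathcal A$$
for every nonempty open $U\subset X^N$. We allow $N=1$.

Write $\mathcal A_\infty,\mathcal A_{uBd},\mathcal A_{ud},\mathcal A_{ld}$ for the families of infinite sets and of sets of positive upper Banach, upper and lower density. They give disjoint hypercyclicity and its reiterative, upper frequent and frequent versions.

Except in Theorem D, $X$ is a real or complex Banach space of sequences indexed by a countably infinite set $I$, in which the unit vectors $(e_i)$ form an unconditional basis. We renorm $X$ so that
$$x\in X,\quad |z|\le|x|\text{ coordinatewise}\quad\Longrightarrow\quad z\in X,\quad \|z\|\le\|x\|.$$

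A *pseudo-shift* [8] is a bounded operator of the form $(Tx)_i=w_{f(i)}x_{f(i)}$, where $f:I\to I$ is injective and the weights are nonzero. We always assume that $f$ has no periodic point. Otherwise $T$ has a nonzero finite-dimensional quotient and is not hypercyclic. The *unilateral* pseudo-shifts of [11] are those with $I=\mathbb N$, $f$ strictly increasing and $f(1)>1$.

For pseudo-shifts $T_1,\dots,T_N$ with maps $f_s$ and weights $w_s$, put
$$W^s_{j,n}=\prod_{\nu=1}^n w_{s,f_s^\nu(j)},\qquad u^s_{j,n}=\frac{e_{f_s^n(j)}}{W^s_{j,n}}\qquad(n\ge0).$$
Thus $T_s^nu^s_{j,n}=e_j$.

### 1.2. Previously known results

Martin, Menet and Puig [11, Theorems 2.5 and 2.6] characterized disjoint $\mathcal A$-hypercyclicity of unilateral pseudo-shifts on $\ell^p(\mathbb N)$ and $c_0(\mathbb N)$ for the three density families. They assumed a condition called weak partition regularity. Their characterization asks for a sequence of sets $A_l\in\mathcal A$ satisfying inequalities that couple every pair of these sets. This remains so in their version for weighted shifts [11, Theorem 2.9]. For the two upper densities they gave versions involving one auxiliary set at a time [11, Theorems 3.5–3.7].

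Bayart [1] proved that, for increasing maps, weak partition regularity is automatic for $\mathcal A_{ld}$ and $\mathcal A_{ud}$. For $\mathcal A_{uBd}$ he proved the weaker regularity property needed in the one-set versions. He also constructed a disjoint frequently hypercyclic pair of weighted shifts. To my knowledge, [11] together with [1] is the best available characterization for tuples.

Single weighted shifts are treated in [3, 4, 5, 9]. In particular, Bayart and Ruzsa [3] showed that on $\ell^p$ frequent hypercyclicity is equivalent to an explicit summability condition. Their characterization on $c_0$ needs a sequence of auxiliary sets. Plain disjoint hypercyclicity and disjoint transitivity along families are characterized in [7] and [6].

Question 5.1 of [11] asks whether reiteratively hypercyclic operators can be disjoint hypercyclic without being disjoint reiteratively hypercyclic, in particular on $c_0$. Ri, Ju and Kim [12] ruled this out on reflexive spaces. The other question of [11] was settled in [2].

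### 1.3. New results

A subset $A$ of an infinite set $B\subset\mathbb N$ has *positive relative lower density* if
$$\liminf_n \frac{|A\cap[1,n]|}{|B\cap[1,n]|}>0.$$
Call $\mathcal A$ *thinnable* if every $B\in\mathcal A$ has an infinite subset $B'$ such that all subsets of positive relative lower density in $B'$ belong to $\mathcal A$. All four families above are thinnable (Section 2).

Fix nonempty finite sets $F_1\subset F_2\subset\cdots$ with union $I$. A *target* is a tuple $y=(y_1,\dots,y_N)\in X^N$ whose components have the same finite nonempty support $F$. For such $y$ put
$$S_ny=\sum_{t=1}^N\ \sum_{\substack{j\in F\\ f_t^n(j)\notin\bigcup_{s<t}f_s^n(F)}}y_{t,j}\,u^t_{j,n},\qquad G(y,\varepsilon)=\{n:\max_s\|T_s^nS_ny-y_s\|<\varepsilon\}.$$
Whether $n\in G(y,\varepsilon)$ is an explicit condition on finitely many ratios of products of weights.

**Theorem A.** *Let $\mathcal A$ be thinnable. Pseudo-shifts $T_1,\dots,T_N$ on $X$ are disjoint $\mathcal A$-hypercyclic if and only if there are pairwise disjoint sets $A_l\in\mathcal A$ and positive numbers $\varepsilon_l\to0$ with the following properties.*

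* **(A1)** *For all $l,t$ and $j\in F_l$, the series $\sum_{m\in A_l}u^t_{j,m}$ converges and its sum has norm at most $\varepsilon_l$.*
* **(A2)** *For all $k,l,s,t$, all $j\in F_l$ and all $n\in A_k$,*
$$\Big\|\sum_{m\in A_l\setminus\{n\}}T_s^nu^t_{j,m}\Big\|\le\min(\varepsilon_k,\varepsilon_l).$$
* **(A3)** *For every target $y$ and every $\varepsilon>0$, we have $A_l\subset G(y,\varepsilon)$ for infinitely many $l$.*

On $\ell^p$, the $p$-th power of the norm in (A2) is a sum of terms $|W^s_{f_s^{-n}(f_t^m(j)),n}/W^t_{j,m}|^p$, as in [11]. Theorem A requires neither monotonicity of the maps nor a regularity hypothesis relating them to $\mathcal A$. It covers bilateral pseudo-shifts and arbitrary unconditional bases.

The next theorem removes the auxiliary sets. Recall that the basis is *boundedly complete* if every sequence whose finite truncations are bounded in norm belongs to $X$. This holds in $\ell^p(I)$ for $1\le p<\infty$.

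**Theorem B.** *Suppose that the basis is boundedly complete and that $f_1=\dots=f_N$. Let $\mathcal A\subset\mathcal A_{uBd}$ be thinnable. Then $T_1,\dots,T_N$ are disjoint $\mathcal A$-hypercyclic if and only if the following two conditions hold.*

* **(B1)** *For all $s$ and $j$, the series $\sum_{n\ge0}u^s_{j,n}$ and $\sum_{n\ge1}T_s^ne_j$ converge.*
* **(B2)** *For every finite $F\subset I$, all nonzero scalars $a_{s,j}$ and every $\varepsilon>0$,*
$$\Big\{n:\ \Big|\frac{W^s_{j,n}}{W^1_{j,n}}-a_{s,j}\Big|<\varepsilon\ \text{ for all }2\le s\le N,\ j\in F\Big\}\in\mathcal A.$$

*These conditions are sufficient without bounded completeness.*

For weighted shifts on $\ell^p(\mathbb N)$, (B1) says that $\sum_n|w_{s,2}\cdots w_{s,n}|^{-p}<\infty$ for each $s$. On $\ell^p(\mathbb Z)$ one adds $\sum_n|w_{s,0}\cdots w_{s,-n}|^p<\infty$. In particular, the coupling conditions (2) and (3) of [11, Theorem 2.9] and condition (2)(a) of [11, Theorem 3.7] can be deleted.

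Conditions such as (B1) and (B2) for $\mathcal A_{ld}$ are built from sums, limits, densities and countable quantifiers, so they define Borel sets of weights. If we drop either bounded completeness or the equality of the maps, there is in general no characterization of this kind.

**Theorem C.** *The following sets are complete analytic, and hence not Borel, in the product topology.*

1. *The set of $w\in\{\frac12,1,2\}^{\mathbb N}$ for which the weighted backward shift $B_w$ is frequently hypercyclic on $c_0(\mathbb N_0)$.*
2. *For $X=\ell^p(\mathbb N)$, $1\le p<\infty$, or $X=c_0(\mathbb N)$, the set of $(w_1,w_2)\in([\frac12,4]^{\mathbb N})^2$ for which the unilateral pseudo-shifts with maps $f_1(n)=6n$ and $f_2(n)=2n$ are disjoint frequently hypercyclic.*

Since $w\mapsto B_w$ is continuous for the strong operator topology, the frequently hypercyclic operators on $c_0$ do not form a Borel set in that topology.

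Finally, Question 5.1 of [11] has a negative answer on every Banach space.

**Theorem D.** *If $T_1,\dots,T_N$ are reiteratively hypercyclic operators on a Banach space, then each of their disjoint hypercyclic vectors is disjoint reiteratively hypercyclic.*

## 2. A separation lemma

The families $\mathcal A_\infty,\mathcal A_{ud},\mathcal A_{ld}$ are thinnable with $B'=B$.

For $B\in\mathcal A_{uBd}$, choose $\delta>0$ and successive intervals $J_r$ with $|B\cap J_r|\ge\delta|J_r|$ and $\max J_{r-1}=o(|J_r|)$. Put $B'=B\cap\bigcup_rJ_r$. If $A\subset B'$ has relative lower density greater than $c>0$, then $|A\cap J_r|\ge c\delta|J_r|-\max J_{r-1}$ for large $r$. So $\mathcal A_{uBd}$ is thinnable too.

The next lemma extends the separation results of [11] and [1]. Greedy selection is also used in [1], but the argument there for separating different sets relies on monotonicity. We replace it by a block argument.

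**Lemma 1.** *Let $V_1,V_2,\dots$ be disjoint sets, each ordered like $\mathbb N$. Consider a graph on their union whose restriction to $V_1\cup\dots\cup V_l$ has bounded degree for each $l$. Then some independent set meets every $V_l$ in a set of positive relative lower density.*

*Proof.* In a graph on $\mathbb N$ with degrees at most $\Delta$, go through the vertices in order and keep each one that has no previously kept neighbour. This greedy independent set contains at least $n/(\Delta+1)$ of the first $n$ vertices, for every $n$.

We construct independent sets $U_l\subset V_l$ of positive relative lower density by induction. Let the integer $D\ge1$ bound the degrees on $V_1\cup\dots\cup V_l$. Cut each of $U_1,\dots,U_{l-1}$ into consecutive blocks of $L=2^lD$ elements. Discard the finitely many vertices of $V_l$ adjacent to the first block of some $U_k$, $k<l$.

Join two remaining vertices of $V_l$ if they are adjacent or have neighbours in a common block. This auxiliary graph has degrees at most $D+LD^2$. Let $U_l$ be its greedy independent set.

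Each block is adjacent to at most one vertex of $U_l$, so at most $D$ of its elements have a neighbour in $U_l$. First blocks have no such elements. Hence, for $k<l$, at most $(\lceil n/L\rceil-1)D\le2^{-l}n$ of the first $n$ elements of $U_k$ have a neighbour in $U_l$.

Finally, remove from each $U_k$ all vertices with a neighbour in $\bigcup_{l>k}U_l$. At least half of every initial segment of $U_k$ survives, and the union of the surviving sets is independent. ∎

**Corollary 2.** *Let $\mathcal A$ be thinnable, and let $B_l\in\mathcal A$ and $g_l\in\mathbb N$ for $l\ge1$. There are pairwise disjoint sets $A_l\subset B_l$ in $\mathcal A$ with $\min A_l\ge g_l$ such that, whenever $m\in A_l$, $n\in A_k$ and $m\ne n$,*
$$|m-n|\ge\max(g_k,g_l)\qquad\text{and}\qquad f_t^m(F_l)\cap f_s^n(F_k)=\emptyset\ \text{ for all }s,t.\tag{1}$$

*Proof.* Take $B_l'\subset B_l$ from the definition of thinnability, and put $V_l=(B'_l\cap[g_l,\infty))\times\{l\}$. Join distinct vertices $(m,l)$ and $(n,k)$ if (1) fails. This includes the case $m=n$.

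Each map $n\mapsto f_s^n(i)$ is injective. So $(m,l)$ has at most $2\max(g_k,g_l)+N^2|F_k||F_l|$ neighbours in $V_k$. Now apply Lemma 1. ∎

## 3. Proof of Theorem A

The maps $S_n$ and the use of large multiples of targets come from [11]. We use three elementary facts.

* If $|z|\le|x|$, then $|T_s^nz|\le|T_s^nx|$. Moreover, $T_s^n$ preserves disjointness of supports.
* For fixed $t$ and $j$, the vectors $u^t_{j,m}$ have disjoint supports. A series of disjointly supported vectors converges unconditionally if its coordinatewise sum lies in $X$. Passing to a subseries does not increase the norm.
* For $i=f_t^m(j)$,
$$x_ie_i=(T_t^mx)_j\,u^t_{j,m}.\tag{2}$$

**Lemma 3.** *For every target $y$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $z\in X$ and $n\in\mathbb N$ satisfy $\max_s\|T_s^nz-y_s\|<\delta$, then $n\in G(y,\varepsilon)$.*

*Proof.* Let $F$ be the support of $y$. Let $z'$ agree with $z$ on $\bigcup_sf_s^n(F)$ and vanish elsewhere. Then $T_s^nz'$ is obtained from $T_s^nz$ by setting some coordinates outside $F$ to zero. Hence $\|T_s^nz'-y_s\|<\delta$.

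Let $\eta>0$. If $\delta$ is small enough in terms of $y$ and $\eta$, then $|y_{t,j}/(T_t^nz)_j-1|\le\eta$ for all $t$ and all $j\in F$. By (2), $|S_ny-z'|\le\eta|z|$. Therefore
$$\|T_s^nS_ny-y_s\|\le\eta(\|y_s\|+\delta)+\delta,$$
which is less than $\varepsilon$ for small $\eta$ and $\delta$. ∎

**Necessity.** Let $x$ be a disjoint $\mathcal A$-hypercyclic vector. Choose targets $y^l$ with support $F_l$ such that every nonempty open subset of $X^N$ contains $y^l$ for infinitely many $l$. To obtain them, list a countable dense set with infinite repetitions, truncate the $l$-th term to $F_l$, and perturb it by less than $1/l$.

Choose $M_l\ge1$ so large that $\|z-M_ly^l_t\|<1$ implies $|z_j|\ge l$, for all $t$ and all $j\in F_l$. Apply Corollary 2, with $g_l=1$, to
$$B_l=\{n:\max_s\|T_s^nx-M_ly_s^l\|<1/l\}\in\mathcal A.$$

Let $j\in F_l$. By (2),
$$\Big|\sum_{m\in A_l}u^t_{j,m}\Big|\le\frac{|x|}{l}.$$
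If $n\in A_k$, then (1) shows that $v=\sum_{m\in A_l\setminus\{n\}}T_s^nu^t_{j,m}$ vanishes on $F_k$. Also $|v|\le|T_s^nx|/l$. Since $y_s^k$ is supported on $F_k$, it follows that
$$|v|\le\frac1l\,|T_s^nx-M_ky^k_s|,\qquad\text{so}\qquad\|v\|\le\frac1{kl}.$$
Thus (A1) and (A2) hold with $\varepsilon_l=\max(1,\|x\|)/l$.

Given $y$ and $\varepsilon$, take $\delta$ from Lemma 3. Infinitely many $l$ satisfy $\max_s\|y^l_s-y_s\|+1/l<\delta$. For these $l$, Lemma 3 with $z=x/M_l$ gives $A_l\subset G(y,\varepsilon)$. This is (A3).

**Sufficiency.** Let $(y^r)$ be a dense sequence of targets, and put $C_r=\sum_{t,j}|y^r_{t,j}|$. By (A3) we can choose $l_1<l_2<\cdots$ such that $F_{l_r}$ contains the support of $y^r$ and
$$A_{l_r}\subset G(y^r,2^{-r}),\qquad(C_1+\dots+C_r)\,\varepsilon_{l_r}\le2^{-r}.$$

The vector $x^r=\sum_{m\in A_{l_r}}S_my^r$ is a linear combination, with coefficients $y^r_{t,j}$, of subseries of the series in (A1). Hence $\|x^r\|\le2^{-r}$, and $x=\sum_rx^r$ belongs to $X$.

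For $n\in A_{l_r}$, condition (A2) and the disjointness of the sets give
$$\|T_s^nx-y_s^r\|\le\|T_s^nS_ny^r-y^r_s\|+\sum_{q\le r}C_q\varepsilon_{l_r}+\sum_{q>r}C_q\varepsilon_{l_q}\le3\cdot2^{-r}.$$
So the return set of each nonempty open subset of $X^N$ contains some $A_{l_r}$. ∎

## 4. Proof of Theorem B

Put $u^s_{j,-d}=T_s^de_j$ for $d\ge1$. The vectors $u^s_{j,d}$, $d\in\mathbb Z$, have disjoint (possibly empty) supports, and $T_s^nu^s_{j,d}=u^s_{j,d-n}$. Condition (B1) says that $\sum_{d\in\mathbb Z}u^s_{j,d}$ converges.

Write $\rho^s_{j,m}=W^s_{j,m}/W^1_{j,m}$. Since the inducing maps coincide,
$$T_s^nu^t_{j,m}=\frac{\rho^s_{j,m}}{\rho^t_{j,m}}\,u^s_{j,m-n},\qquad T_s^nS_ny=\sum_jy_{1,j}\,\rho^s_{j,n}\,e_j.\tag{3}$$
The first identity is also used in the proof of [11, Theorem 4.3].

**Sufficiency.** Take targets $y^l$ with support $F_l$ as in the necessity part of Section 3, and put $a^l_{s,j}=y^l_{s,j}/y^l_{1,j}$. By (B2), the set
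$$B_l=\{m:|\rho^s_{j,m}-a^l_{s,j}|<\min(1/l,|a^l_{s,j}|/2)\text{ for all }s\text{ and all }j\in F_l\}$$
belongs to $\mathcal A$. There is a nondecreasing sequence $C_l\ge1$ such that $|\rho^s_{j,m}/\rho^t_{j,m}|\le C_l$ for $m\in B_l$ and $j\in F_l$. By (B1), choose $g_l$ with
$$C_l\Big\|\sum_{|d|\ge g_l}u^s_{j,d}\Big\|\le\frac1l\qquad\text{for all }s\text{ and all }j\in F_l.$$

Let $A_l\subset B_l$ be given by Corollary 2. Then (A1) holds with $\varepsilon_l=1/l$. With $h=\max(k,l)$, (1) and (3) bound the norm in (A2) by
$$C_h\Big\|\sum_{|d|\ge g_h}u^s_{j,d}\Big\|\le\frac1h.$$
The second identity in (3) gives $A_l\subset G(y,\varepsilon)$ whenever $l$ is large enough and $y^l$ is close enough to $y$. So (A3) holds, and Theorem A applies.

**Necessity.** Apply (A3) and (3) to the target given by $y_1=\sum_{j\in F}e_j$ and $y_s=\sum_{j\in F}a_{s,j}e_j$ for $s\ge2$. This gives (B2).

For (B1) we use the correlation argument of Bayart and Ruzsa [3]; see also [4, 5]. Fix $s$ and $j$, and write $u_d=u^s_{j,d}$. By (A2) there are $A\in\mathcal A_{uBd}$ and $C>0$ such that
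$$\Big\|\sum_{d\in D}\mathbf 1_A(n+d)\,u_d\Big\|\le C\qquad(n\in A,\ D\subset\mathbb Z\text{ finite}).\tag{4}$$
Choose intervals $J_r$ with $|J_r|\to\infty$ such that the limits
$$\gamma(d)=\lim_r\frac1{|J_r|}\sum_{n\in J_r}\mathbf 1_A(n)\mathbf 1_A(n+d)$$
exist for all $d\in\mathbb Z$, and $\delta=\gamma(0)>0$. Averaging (4) gives $\|\sum_{d\in D}\gamma(d)u_d\|\le C$ for every finite $D$.

Let $H=\{d:\gamma(d)\ge\delta^2/2\}$. This set is symmetric and contains $0$. By bounded completeness, $z=\sum_{d\in H}u_d$ belongs to $X$.

Suppose that $d_1,\dots,d_h$ have all their pairwise differences outside $H$. Apply the Cauchy–Schwarz inequality to $n\mapsto\sum_i\mathbf 1_A(n+d_i)$ on $J_r$ and let $r\to\infty$. This gives
$$h^2\delta^2\le h\delta+h^2\delta^2/2,$$
so $h\le2/\delta$. Take such a set of maximal size, translated so that all $d_i\le0$. By maximality, $\mathbb Z=\bigcup_i(H+d_i)$. Hence
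$$\Big|\sum_{d\in\mathbb Z}u_d\Big|\le\sum_i\big|T_s^{|d_i|}z\big|,$$
which proves (B1). ∎

## 5. Proof of Theorem C

Both sets are analytic. Indeed, $T_s^nx$ depends continuously on the pair (weights, $x$). So the condition that $x$ is disjoint frequently hypercyclic is Borel in this pair, and our sets are projections of Borel sets.

The set of trees on $\mathbb N$ with an infinite branch is complete analytic [10, Theorem 27.1]. Given a tree, join two finite sequences when both lie in the tree and one strictly extends the other. This continuous reduction shows that the set of graphs on $\mathbb N$ with an infinite clique is complete analytic.

It therefore suffices to assign weights continuously to each graph $\Gamma$ on $\mathbb N$, in such a way that the dynamical property holds exactly when $\Gamma$ has an infinite clique.

### 5.1. Scales and labels

Put $R=100$ and $J_k=[R^k,R^{k+1})\cap\mathbb N$. The *label* of a scale $k\ge1$ is $\lambda(k)=1+v_2(k)$, where $v_2$ is the $2$-adic valuation. Each label occurs along an arithmetic progression. Moreover,
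$$\lambda(k)\le k,\qquad\lambda(2^i\pm r)=\lambda(r)\quad(0<r<2^i).$$

**Lemma 4.** *Let $A_q\in\mathcal A_{ld}$ for $q\ge1$. There are numbers $\delta_q>0$ and infinite sets $\Omega,K_1,K_2,\ldots\subset\mathbb N$ such that, for each $q$ and each $r\in K_q$,*
$$|A_q\cap J_{2^i+r}|\ge\delta_qR^{2^i+r}\tag{5}$$
*for all sufficiently large $i\in\Omega$.*

*Proof.* Fix $q$. Let $A_q$ have lower density greater than $2\alpha>0$, and choose $g$ with $R^{-g}\le\alpha$. For large $k$, the set $A_q$ has at least $\alpha R^{k+g}$ points in $J_k\cup\dots\cup J_{k+g-1}$. So one of these blocks $J_h$ contains at least $\delta_qR^h$ points of $A_q$, where $\delta_q=\alpha/g$.

By diagonal extraction, choose $\Omega$ along which the truth value of (5) is eventually constant for every pair $(q,r)$. Let $K_q$ be the set of $r$ for which (5) is eventually true. It meets every interval of $g$ positive integers, so it is infinite. ∎

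### 5.2. A single weighted shift on $c_0$

**Construction.** Let $P(k)$ be the largest power of $2$ not exceeding $k$. Let $\theta_k(d)\in[-\frac12,\frac12)$ be the representative of $d/R^{P(k)}$ modulo $1$. Define the pairwise disjoint intervals
$$C_\lambda=[4R^{-\lambda},7R^{-\lambda}],\qquad H_\lambda=[-8R^{-\lambda},-3R^{-\lambda}]\qquad(\lambda\ge1).$$
The *core* of $J_k$ is the set of $d\in J_k$ with $d\ge2R^k$ and $\theta_k(d)\in C_{\lambda(k)}$.

Put $c(d)=0$ for $0\le d<R$. For $d\in J_k$ with $k\ge1$ and $\lambda=\lambda(k)$, put
$$c(d)=\begin{cases}k&\text{if $d$ is in the core of $J_k$},\\0&\text{if $\theta_k(d)\in H_\mu$ for some $\mu<\lambda$ not adjacent to $\lambda$ in $\Gamma$},\\ \lambda&\text{otherwise}.\end{cases}$$
For $d\in\mathbb N_0$ define
$$b_0(d)=\max_{h\ge1}\big(h-\operatorname{dist}(d,R^h\mathbb N)\big)_+,\qquad b_1(d)=\min_{z\in\mathbb N_0}\big(c(z)+|d-z|\big),$$
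and let $b=\max(b_0,b_1)$. These functions are nonnegative, integer valued and $1$-Lipschitz, and they vanish at $0$. They have the following properties.

* $b_1\le c$.
* $b_1(d)\ge h$ if $c\ge h$ on $[d-h,d+h]$.
* $b_0(d)\ge h$ if $d\in R^h\mathbb N$.

Set $w_n=2^{b(n)-b(n-1)}\in\{\frac12,1,2\}$. Since $b_1(d)$ depends only on the values of $c$ on $[0,2d]$, the weight depends continuously on $\Gamma$. We have
$$(B_w^nx)_j=2^{b(j+n)-b(j)}x_{j+n}.$$

We need one counting estimate. For $q\ge1$ let $Z_q=\{d:b_0(d)\ge q\}$. A point of $Z_q$ below $R^{k+1}$ is at distance less than $h$ from $R^h\mathbb N$ for some $q\le h\le k+1$. So every integer interval $J\subset[0,R^{k+1})$ satisfies
$$|Z_q\cap J|\le\sum_{h=q}^{k+1}2h\,(|J|R^{-h}+1)\le\eta_q|J|+(k+2)^2,\tag{6}$$
where $\eta_q=\sum_{h\ge q}2hR^{-h}\to0$.

**An infinite clique gives frequent hypercyclicity.** Call $k$ *admissible* if $P(k)\ge2\lambda(k)$. For admissible $k$ with label $\lambda$, let
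$$E_k=\{m\in[20R^k,21R^k)\cap R^\lambda\mathbb N:\ 5R^{-\lambda}\le\theta_k(m)<6R^{-\lambda}\}.$$
Then $|E_k|=R^{k-2\lambda}$. Let $A(\lambda)$ be the union of the sets $E_k$ over the admissible $k$ with label $\lambda$. These $k$ form a tail of an arithmetic progression, so $A(\lambda)\in\mathcal A_{ld}$.

For admissible $k$ we have $k<2P(k)\le\frac1210^{P(k)}\le\frac12R^{P(k)-\lambda}$. So moving an integer by at most $k$ moves $\theta_k$ by at most $\frac12R^{-\lambda}$ modulo $1$. In particular, for $m\in E_k$ the interval $[m-k,m+k]$ lies in the core of $J_k$. Hence
$$b(m)\ge k\ge\lambda\qquad(m\in E_k).\tag{7}$$

We claim that, if $\lambda$ and $\mu$ are equal or adjacent, then
$$b(m-n)\ge\max(\lambda,\mu)\qquad(m\in A(\lambda),\ n\in A(\mu),\ m>n).\tag{8}$$

Let $m\in E_k$, $n\in E_{k'}$ and $d=m-n$. If $k'=k$, then $\mu=\lambda$ and $b_0(d)\ge\lambda$. So suppose $k'<k$. Then $[d-k,d+k]\subset[2R^k,R^{k+1})$, and there are two possibilities.

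(i) $P(k')=P(k)$. Then $\theta_k(n)\in R^{-\mu}[5,6]$.

(ii) $k'=P(k)-r$ for some $r\ge1$. Then $\theta_k(n)\in R^{-r}[20,21]$ and $\mu=\lambda(r)\le r$.

The table gives the position of $\theta_k(d)$ and of its $\frac12R^{-\lambda}$-neighbourhood.

| Case | $\theta_k(d)$ lies in | The neighbourhood |
|---|---|---|
| (i) with $\mu>\lambda$, or (ii) with $r>\lambda$ | $R^{-\lambda}[4.79,\,6]$ | lies in $C_\lambda$ |
| (i) with $\mu=\lambda$ | $R^{-\lambda}[-1,\,1]$ | meets no $H_\nu$ with $\nu<\lambda$ |
| (i) with $\mu<\lambda$ | $R^{-\mu}[-6,\,-4.94]$ | lies in $H_\mu$, and $\mu$ is adjacent to $\lambda$ |
| (ii) with $r\le\lambda$ | $R^{-r}[-21,\,-14]$ | meets no $H_\nu$ |

In the first row, $c=k$ on $[d-k,d+k]$, so $b(d)\ge k\ge\max(\lambda,\mu)$. In the other rows, $\mu\le\lambda$ and $c\ge\lambda$ on that interval, so $b(d)\ge\lambda$. This proves (8).

Now let $\lambda_1<\lambda_2<\cdots$ lie in an infinite clique, with $\lambda_l\ge3l$. Put $A_l=A(\lambda_l)$, $F_l=\{0,\dots,l\}$ and $\varepsilon_l=2^{-l}$. For $j\le l$ and $m\ge0$,
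$$\|u_{j,m}\|=2^{b(j)-b(j+m)}\le2^{2l-b(m)}.$$
By (7), $b\ge3l$ on $A_l$ and $b\to\infty$ along $A_l$. This gives (A1).

Let $m\in A_l$ and $n\in A_h$. If $n>m$, then $n-m\ge b(n-m)\ge3l>j$ by (8), so $B_w^nu_{j,m}=0$. If $m>n$, then (8) gives
$$\|B_w^nu_{j,m}\|=\|u_{j,m-n}\|\le2^{-\max(h,l)}.$$
These vectors have disjoint supports, so (A2) holds in the supremum norm. Condition (A3) is automatic when $N=1$. By Theorem A, $B_w$ is frequently hypercyclic.

**Frequent hypercyclicity gives an infinite clique.** Let $x$ be frequently hypercyclic, and put
$$A_q=\{n:\|B_w^nx-2^{q+1}e_0\|<1\}\in\mathcal A_{ld}.$$
For $m\in A_q$ we have $2^{b(m)}|x_m|\ge2^q$. Since $x\in c_0$, it follows that $b\to\infty$ along $A_q$. If also $n\in A_{q'}$ and $n<m$, then coordinate $m-n$ of $B_w^nx$ gives $2^{b(m)-b(m-n)}|x_m|<1$. Hence
$$b(m-n)\ge q\qquad(m\in A_q,\ n\in A_{q'},\ n<m).\tag{9}$$

Apply Lemma 4. Fix $r\in K_q$ and write $k=2^i+r$. We claim that, for all large $i\in\Omega$,
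$$A_q\text{ has at least }\tfrac12\delta_qR^k\text{ points in the core of }J_k.\tag{10}$$
To see this, choose $h>\lambda(r)$ with $R\eta_h<\delta_q/4$. For large $i$, every $m\in A_q\cap J_k$ satisfies $b(m)\ge h>\lambda(k)$. Such an $m$ lies in $Z_h$ or in the core. Now (5) and (6) give (10).

Choose inductively integers $q_j$ and $r_j\in K_{q_j}$ such that, for all $a<j$,
$$q_j>\lambda(r_a),\qquad R\eta_{q_j}<\delta_{q_a}/4,\qquad r_j>r_a.$$
Every sequence of positive integers has a nondecreasing subsequence. So we may assume that $\lambda_j=\lambda(r_j)$ is nondecreasing.

Fix $a<j$, take $i\in\Omega$ large, and put $k=2^i+r_j$ and $k'=2^i+r_a$. These scales have labels $\lambda_j$ and $\lambda_a$, and $\theta_k=\theta_{k'}$. By (10), pick $m\in A_{q_j}$ in the core of $J_k$.

By (10), $A_{q_a}$ has at least $\frac12\delta_{q_a}R^{k'}$ points $n$ in the core of $J_{k'}$. By (6) applied to $m-J_{k'}$, at most $\frac14\delta_{q_a}R^{k'}+(k+2)^2$ of them satisfy $m-n\in Z_{q_j}$. Since $i$ is large, one of them gives $d=m-n\notin Z_{q_j}$. Then (9) yields
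$$c(d)\ge b_1(d)\ge q_j.$$
Also $d\in J_k$, because $m\ge2R^k$ and $n<R^k$.

If $\lambda_a=\lambda_j$, then $|\theta_k(d)|\le3R^{-\lambda_j}$, so $d$ is not in the core. This gives $c(d)\le\lambda_j=\lambda_a<q_j$, a contradiction. Hence $\lambda_a<\lambda_j$, and
$$\theta_k(d)\in C_{\lambda_j}-C_{\lambda_a}\subset H_{\lambda_a}.$$
Since $c(d)\ne0$, the labels $\lambda_a$ and $\lambda_j$ are adjacent. So the $\lambda_j$ form an infinite clique. This proves part 1. ∎

**Remark.** Take $\Gamma$ with no edges, so that $B_w$ is not frequently hypercyclic. Estimates (7) and (8) still hold for a single label. For a target $y$ and large $\lambda$, the orbit of $\sum_{m\in A(\lambda)}S_my$ is therefore close to $y$ at all times in $A(\lambda)$. So every nonempty open set is visited with positive lower density by some orbit. This explicit example shows that the one-set criterion [11, Theorem 3.4] fails for lower density.

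### 5.3. Pairs of pseudo-shifts

**Construction.** For $k\ge1$, let $D_k$ be the union of the blocks $J_{k'}$ such that $k/2\le k'<k$ and the labels $\lambda(k')$, $\lambda(k)$ are distinct and nonadjacent in $\Gamma$. For $m\in J_k$ with $k\ge1$, and $n\in\mathbb Z$, put
$$\kappa_m(n)=\max\big\{(m+1)^{-2},\ 2^{-\lambda(k)-|n-m|},\ 2^{-\operatorname{dist}(n,D_k)}\big\}.$$
The last term is $0$ if $D_k$ is empty. For $0\le m<R$, put $\kappa_m(n)=(m+1)^{-2}$. In all cases $\kappa_m\le1$ and $\kappa_m(n+1)/\kappa_m(n)\in[\frac12,2]$.

Fix $m_0\ge R$ such that $2^{-m}$ and $2^{-R^{k/2}/2}$ are at most $(m+1)^{-2}$ whenever $m\ge m_0$ and $m\in J_k$. Then $\kappa_m(0)=(m+1)^{-2}$ for $m\ge m_0$.

Write $j\in\mathbb N$ as $j=2^\alpha3^\beta j'$ with $j'$ coprime to $6$, and set
$$V_1(j)=(\beta+1)^2,\qquad V_2(j)=\frac{2^{(\alpha-\beta)_+}}{\kappa_\beta(\beta-\alpha)},\qquad w_{s,f_s(j)}=\frac{V_s(f_s(j))}{V_s(j)}.$$
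Give the unused weights the value $1$. Each weight lies in $[\frac12,4]$ and depends on finitely many edges of $\Gamma$. Also $W^s_{j,m}=V_s(f_s^m(j))/V_s(j)$.

We record four facts for $j=2^\alpha3^\beta j'$. The implied constants depend only on $j$.

(a) $\|u^s_{j,m}\|=O(m^{-2})$ for $s=1,2$.

(b) $T_1^nu^2_{j,m}=0$ if $n>\beta$. Otherwise its norm is at most $4^\beta\|u^2_{j,m}\|$.

(c) For all $s,t$, we have $T_s^nu^t_{j,m}=0$ if $n>m+j$.

(d) If $m\ge j$ and $m\in[2R^k,3R^k]$ with $k\ge1$, then
$$\|T_2^nu^1_{j,m}\|\le(\beta+1)^2\,2^\alpha\,\kappa_{m+\beta}(n+\beta-\alpha)=O(\kappa_m(n)).$$

Fact (a) follows from $V_1(6^mj)=(\beta+m+1)^2$ and $V_2(2^mj)\ge2^{m-\beta}$. Facts (b) and (c) follow from divisibility and $\|T_1\|\le4$.

For (d), the norm is either zero or equal to
$$\frac{V_1(j)}{V_1(6^mj)}\cdot\frac{V_2(6^mj)}{V_2(6^mj/2^n)}.$$
Here $V_2(6^mj)\le2^\alpha(\beta+m+1)^2$ and $1/V_2(6^mj/2^n)\le\kappa_{m+\beta}(n+\beta-\alpha)$. Since $m$ and $m+\beta$ lie in the same block, the last quantity is at most $2^{\alpha+\beta}\kappa_m(n)$.

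For $j=1$ the same formula gives
$$\|T_2^nu^1_{1,m}\|=\kappa_m(n)\qquad(m\ge m_0,\ 0\le n\le m).\tag{11}$$

**Disjoint frequent hypercyclicity gives an infinite clique.** Let $x$ be a disjoint frequently hypercyclic vector, and put
$$A_q=\{n:\|T_1^nx-2e_1\|<1,\ \|T_2^nx\|<2^{-q}\}\in\mathcal A_{ld}.$$
If $m\in A_{q'}$, then $|u^1_{1,m}|\le|x|$ by (2). Hence (11) gives
$$\kappa_m(n)<2^{-q}\qquad(n\in A_q,\ m\in A_{q'},\ m\ge\max(n,m_0)).\tag{12}$$

Apply Lemma 4. Taking $n=m$ in (12) shows that $\lambda(r)>q$ for every $r\in K_q$. So we can choose $r_j\in K_{q_j}$ with both $r_j$ and $\lambda(r_j)$ strictly increasing.

Fix $a<j$. For large $i\in\Omega$, the scales $k=2^i+r_j$ and $k'=2^i+r_a$ satisfy $k/2\le k'<k$, and there are $m\in A_{q_j}\cap J_k$ and $n\in A_{q_a}\cap J_{k'}$. By (12), $n\notin D_k$. So the distinct labels $\lambda(r_a)$ and $\lambda(r_j)$ are adjacent, and we have an infinite clique.

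**An infinite clique gives disjoint frequent hypercyclicity.** Let $\lambda_1<\lambda_2<\cdots$ be a clique. Put $F_l=\{1,\dots,l\}$ and
$$B_l=\{m\ge\max(l,m_0):\ m\in[2R^k,3R^k]\text{ for some }k\text{ with }\lambda(k)=\lambda_l\}\in\mathcal A_{ld}.$$

Let $m\in B_l\cap J_k$ and $n\in\bigcup_hB_h$. Then $n\in[2R^{k''},3R^{k''}]$ for some $k''$ such that $J_{k''}$ is not one of the blocks of $D_k$. Hence $\operatorname{dist}(n,D_k)\ge R^{k/2}/2$, and so
$$\kappa_m(n)\le m^{-2}+2^{-\lambda_l-|m-n|}.\tag{13}$$

Combine (a), (b), (d) and (13) with the identity $T_s^nu^s_{j,m}=u^s_{j,m-n}$. We obtain a nondecreasing sequence of constants $L_l$ such that, for all such $m,n$, all $j\le l$ and all $s,t$,
$$\|u^t_{j,m}\|\le L_l\,m^{-2},\qquad\|T_s^nu^t_{j,m}\|\le L_l\,(m-n)^{-2}\quad\text{if }m>n.$$

Choose $g_l>l$ with $L_l\sum_{d\ge g_l}d^{-2}\le1/l$, and take $A_l\subset B_l$ from Corollary 2. For $n\in A_h$, (c) and (1) show that only terms with $m-n\ge\max(g_h,g_l)$ contribute to the sum in (A2). So (A1) and (A2) hold with $\varepsilon_l=1/l$.

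Finally, let $y$ be a target with support $F$. For large $n$, the sets $6^nF$ and $2^nF$ are disjoint, so
$$S_ny=\sum_{j\in F}\big(y_{1,j}u^1_{j,n}+y_{2,j}u^2_{j,n}\big).$$
For large $l$ and $n\in A_l$, (b) gives $T_1^nS_ny=y_1$. By (d) and (13),
$$\|T_2^nS_ny-y_2\|\le C(y)\,(n^{-2}+2^{-\lambda_l}),$$
where $C(y)$ depends only on $y$. Thus (A3) holds, and Theorem A completes the proof of part 2. ∎

## 6. Proof of Theorem D

We transfer finite return patterns to a dense orbit, as in [4, Theorem 14]. The additional step is to synchronize the patterns of the different operators.

Let $x$ be disjoint hypercyclic, and let $U_1,\dots,U_N$ be nonempty open sets. Choose $\delta>0$ such that each $T_s$ has an orbit visiting $U_s$ with upper Banach density greater than $\delta$.

Fix $L\in\mathbb N$. Taking suitable points on these orbits, we find vectors $z_s$ such that each set
$$E_s=\{0\le n<L:T_s^nz_s\in U_s\}$$
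has at least $\delta L$ elements.

The map $(n_1,\dots,n_N)\mapsto(n_2-n_1,\dots,n_N-n_1)$ takes at most $(2L)^{N-1}$ values on $E_1\times\dots\times E_N$. So one of its fibres has at least $2^{1-N}\delta^NL$ elements. Write this fibre as
$$\{(a_1+d,\dots,a_N+d):d\in D\},\qquad a_s\ge0,\quad D\subset[0,L).$$

The open set $V_s=\bigcap_{d\in D}T_s^{-d}(U_s)$ contains $T_s^{a_s}z_s$, so it is nonempty. Choose $n$ with $T_s^nx\in V_s$ for all $s$. Then $T_s^{n+d}x\in U_s$ for all $s$ and all $d\in D$.

Since $L$ was arbitrary, the set $\{n:T_s^nx\in U_s\text{ for all }s\}$ has upper Banach density at least $2^{1-N}\delta^N$. ∎

Combining Theorem D with the case $N=1$ of Theorem B gives one more characterization. If the basis is boundedly complete, then pseudo-shifts with arbitrary inducing maps are disjoint reiteratively hypercyclic if and only if they are disjoint hypercyclic and satisfy (B1).
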